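\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbf N}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kn}[1]{\|#1\|_{[k]}}
\newcommand{\ea}{\mathsf a}
\newcommand{\eb}{\mathsf b}
\newcommand{\ec}{\mathsf c}
\newcommand{\ee}{\mathsf e}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{H\hspace{-3pt}}
\newtheorem{assumptionB}{B\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title[The computational cost of pure privacy in sparse estimation]{Sparsified quasi-posteriors and the computational cost of pure differential privacy in sparse estimation}
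\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many observations are needed to estimate an $s$-sparse Gaussian mean in polynomial time under pure differential privacy. With unlimited computation the answer is nearly linear in $s$. We show that in polynomial time it is about $s^{4/3}$. More precisely, at accuracy $\alpha$ and privacy level $\varepsilon$, efficiency adds the term $(s^2/(\varepsilon\alpha^2))^{2/3}$ to the statistical sample size.

The upper bound is unconditional. It is attained by sampling from a quasi-posterior distribution that combines a Gaussian spike prior with a sparsified quasi-likelihood, and that is log-concave for every dataset. The lower bound holds at constant success probability. It assumes the bipartite planted clique conjecture, and it matches the upper bound up to a factor $s^{o(1)}$ when the dimension is a power of $s$ larger than two. We also apply the method to sparse linear regression.
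\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that $X_1,\dots,X_n$ are independent $\N(\mu,I_p)$ vectors, where $\mu$ has at most $s$ non-zero entries and $\|\mu\|_2\le R$. Each $X_t$ is the record of one individual. We want to publish an estimate $\hat\mu$ such that $\|\hat\mu-\mu\|_2\le\alpha$ with probability at least $1-\beta$. The estimator must be $\varepsilon$-differentially private (\cite{dmns}): for any two datasets $x,x'$ that differ in one record, whether or not they resemble a Gaussian sample,
\[\PP(\hat\mu(x)\in A)\le e^{\varepsilon}\,\PP(\hat\mu(x')\in A)\quad\text{for all measurable }A.\]
This is called pure privacy. Approximate privacy allows an additive slack $\delta_0$ on the right.

Up to logarithmic factors, $s/\alpha^2+s/(\alpha\varepsilon)$ observations are necessary, and they suffice for an estimator that searches over supports (\cite{gh}). Under approximate privacy the same sample size is reached in polynomial time by selecting coordinates one at a time (\cite{cwz}). Under pure privacy that procedure must divide its budget among $s$ steps, and it then needs order $s^{3/2}/(\alpha\varepsilon)$ observations. To our knowledge no better dependence on $s$ has been obtained in polynomial time. For dense means the analogous gap was closed by \cite{hkm} and \cite{hkmn}.

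For sparse means the closest work is \cite{gh}. It gives polynomial-time estimators with sample size quadratic in $s$. Under a planted clique assumption it also proves a trade-off between running time, sample size and failure probability. That trade-off is obtained by turning a very reliable private estimator into a robust one, and it gives nothing when $\beta$ is constant. This leaves open whether a nearly linear sample size can be achieved in polynomial time at a fixed confidence level and, if it cannot, what the right exponent is.

We answer both questions. The sample size required in polynomial time is
\begin{equation}\label{eq:rate}
\frac{s}{\alpha^2}+\frac{s}{\alpha\varepsilon}+\Big(\frac{s^2}{\varepsilon\alpha^2}\Big)^{2/3}.
\end{equation}
Corollary \ref{cor:mean} attains (\ref{eq:rate}) up to logarithmic factors, with no complexity assumption. Theorem \ref{thm:lower} shows that the last term is unavoidable, up to $s^{o(1)}$, when $p$ is a power of $s$ larger than two and the bipartite planted clique conjecture holds. In that regime pure and approximate privacy have nearly the same statistical cost but different computational costs.

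Our estimator uses a quasi-posterior resembling that of \cite{ab}. They give the inactive coordinates of a parameter $\theta$ a narrow Gaussian distribution, the spike, and they evaluate a quasi-likelihood only at the sparsified vector $\theta_\delta$, where $\delta\in\{0,1\}^p$ is a sparse selection variable. The inactive coordinates may then have a large Euclidean norm without affecting the fit. We also have a spike and a sparsified fit, but we maximize the loss over $\delta$ instead of sampling $\delta$. For data $z$ and $k=\min(2s,p)$ this leads to
\begin{equation}\label{eq:Pi}
\Pi(\mathrm d\theta\,|\,z)\propto \exp\Big(-\frac\varepsilon4D(\theta;z)-\frac{\rho_0}2\|\theta\|_2^2\Big)\mathrm d\theta,
\end{equation}
\begin{equation}\label{eq:D}
D(\theta;z)=\min_{(w,b,S)\in\K(z)}\Big\{\sum_{t=1}^n(1-w_t)+\lambda\max_{\|\delta\|_0\le k}\|(\theta-b)_\delta\|_2\Big\}.
\end{equation}
The convex set $\K(z)$, defined in Section \ref{sec:post}, describes ways of replacing some of the records so that the result has mean $b$ and controlled second moments.

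The point of (\ref{eq:Pi}) is that it is log-concave for every $z$. Recent samplers for spike-and-slab posteriors (\cite{kstz25,kstz26,lxc}) are guaranteed to work with high probability over the data, whereas privacy must hold on all datasets. The sparsification is what keeps the statistical cost of (\ref{eq:Pi}) of order $s\log p$, although $\theta$ ranges over all of $\R^p$.

Several other ingredients are borrowed. The distribution (\ref{eq:Pi}) is an exponential mechanism (\cite{mt}) with a Gaussian regularizer, as in \cite{gll}. Scoring a parameter by the number of records that must be changed follows \cite{ad} and \cite{hkmn}. The semidefinite bound on sparse variances comes from \cite{dasp} and was used for robust estimation by \cite{bdls}. Refining an estimate over several private rounds follows \cite{klsu}. The lower bound combines a version of the Bernoulli rotations of \cite{bb} with a packing argument in the style of \cite{ht}. Its new step is to use the planted coordinates as decoys for the true support.

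Section \ref{sec:post} studies the privacy, contraction and computation of $\Pi$. Section \ref{sec:lower} gives the lower bound. Section \ref{sec:ex} treats Gaussian means and linear regression. Proofs are deferred to Appendix \ref{app:proofs}.

\subsection{Notation}
For $\delta\in\{0,1\}^p$, $\theta_\delta$ is the entrywise product of $\theta$ and $\delta$. We put
\[\kn{\theta}=\max_{\|\delta\|_0\le k}\|\theta_\delta\|_2 .\]
This is a norm, equal to the maximum of $\ip\theta v$ over $k$-sparse unit vectors $v$. The map $H_s$ keeps the $s$ entries of largest magnitude and sets the others to zero. For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry and $\|\cdot\|_{\rm op}$ is the operator norm. The vector $\mathbf 1_U$ is the indicator of a set $U$.

We assume throughout that $p\ge2$, $\varepsilon,\alpha\in(0,1]$, $\beta\in(0,1/2)$ and $R\ge\alpha$. The symbol $C_0$ stands for an absolute constant that may vary between occurrences. As is customary for these problems, running times count operations on real numbers and draws of uniform or Gaussian variables.

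\section{Main assumption, privacy and contraction}\label{sec:post}
Let $z=(z_1,\dots,z_n)$ with $z_t\in\R^p$. Set $\bar z=n^{-1}\sum_tz_t$ and $\hat\Sigma=n^{-1}\sum_tz_tz_t'$. For a symmetric matrix $S$ define
\[\Phi(S)=\max_{V\in\V}\operatorname{Tr}(VS),\qquad \V=\Big\{V\succeq0:\ \operatorname{Tr}V\le1,\ \sum_{i,j}|V_{ij}|\le k\Big\}.\]
If $v$ is a $k$-sparse unit vector then $vv'\in\V$, so $v'Sv\le\Phi(S)$. Given $\kappa\ge1$, let $\K(z)$ be the set of triples $(w,b,S)$, with $w\in[0,1]^n$, $b\in\R^p$ and $S$ symmetric, such that
\begin{equation}\label{eq:K}
\begin{pmatrix}1&b'\\ b&S\end{pmatrix}\succeq\frac1n\sum_{t=1}^nw_t\begin{pmatrix}1\\ z_t\end{pmatrix}\begin{pmatrix}1\\ z_t\end{pmatrix}'
\qquad\text{and}\qquad\Phi(S)\le\kappa .
\end{equation}
Given a radius $r>0$ and an integer $m\ge1$, the tuning parameters in (\ref{eq:Pi})--(\ref{eq:D}) are
\[\lambda=\frac{5m}{r},\qquad\rho_0=\frac{800\,k\log(4p)}{r^2}.\]

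\begin{assumption}\label{H1}
There is $\theta_\star\in\R^p$ with $\|\theta_\star\|_2\le r$ such that
\begin{enumerate}
\item[(i)] $\Phi(\hat\Sigma)\le\kappa$;
\item[(ii)] every $(w,b,S)\in\K(z)$ with $\sum_t(1-w_t)\le m$ satisfies $\kn{b-\theta_\star}\le r/20$.
\end{enumerate}
\end{assumption}

\begin{remark}
H\ref{H1} says that the data pass the variance test, and that no change of $m$ records which also passes the test can move the mean far. It is used only for accuracy. Privacy does not depend on it.
\end{remark}

\begin{theorem}\label{thm:post}
For every $z$, the distribution $\Pi(\cdot|z)$ is strongly log-concave. If $z$ and $z'$ differ in one row, then $\Pi(A|z)\le e^{\varepsilon/2}\,\Pi(A|z')$ for all measurable $A$. If H\ref{H1} holds, then
\[\Pi\Big(\kn{\theta-\theta_\star}>\frac r4\ \Big|\ z\Big)\le2\exp\Big(400\,k\log(4p)-\frac{\varepsilon m}8\Big).\]
\end{theorem}
\begin{proof}See Section \ref{pf:post}.\end{proof}

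The exponent in (\ref{eq:rate}) can be anticipated from this bound. We need $m\approx s/\varepsilon$. For Gaussian data, $\Phi$ certifies that sparse directions have variance at most about $1+s/\sqrt n$. A fraction $m/n$ of the records can use the excess variance to shift the mean by about $\{(m/n)(s/\sqrt n)\}^{1/2}$. Setting this equal to $\alpha$ gives the last term of (\ref{eq:rate}).

\subsection{Implications for computation}
Theorem \ref{thm:post} improves the accuracy by a constant factor, so we apply it repeatedly around a moving center $c$. Let $(x,c)\mapsto z(x,c)\in\R^p$ be an efficiently computable function of one record and the center. In our examples it has expectation $\mu-c$. Set
\begin{equation}\label{eq:m}
T=\Big\lceil\log_2\frac{2R}\alpha\Big\rceil,\quad r_j=2^{-j}R,\quad m=\Big\lceil\frac8\varepsilon\Big(400\,k\log(4p)+\log\frac{8T}\beta\Big)\Big\rceil .
\end{equation}
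Let $\G$ be the finite set of $u\in(\alpha/\sqrt p)\mathbb Z^p$ with $\|u\|_\infty\le R+\alpha$, and let $\xi=\beta\varepsilon/(32|\G|)$.

\begin{algorithm}\label{alg}
Split the records into disjoint blocks of fixed sizes $n_0,\dots,n_{T-1}$. Fix constants $\kappa_0,\dots,\kappa_{T-1}\ge1$ and set $c_0=0$.
\begin{description}
\item[(STEP 1)] For $j=0,\dots,T-1$ do the following. Form the rows $z_t=z(x_t,c_j)$ from block $j$. Draw $\theta$ from (\ref{eq:Pi}), with parameters $(r_j,\kappa_j,m)$, up to total variation error $\xi/T$. Let $c_{j+1}$ be the Euclidean projection of $H_s(c_j+\theta)$ onto the ball of radius $R$ centered at $0$.
\item[(STEP 2)] With probability $\beta/4$, output a uniform element of $\G$. Otherwise output a point of $\G$ nearest to $c_T$.
\end{description}
\end{algorithm}

The second step is a standard way of absorbing sampling error without losing pure privacy; see \cite{mv} for a related conversion.

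\begin{assumption}\label{H2}
The records are independent, $\|\mu\|_0\le s$ and $\|\mu\|_2\le R$. For each $j<T$ and each fixed $c$ with $\|\mu-c\|_2\le r_j$, the rows $z(X_t,c)$ of block $j$ satisfy H\ref{H1} with $\theta_\star=\mu-c$ and parameters $(r_j,\kappa_j,m)$, with probability at least $1-\beta/(4T)$.
\end{assumption}

\begin{theorem}\label{thm:alg}
Algorithm \ref{alg} is $\varepsilon$-differentially private. On every dataset it can be run in time polynomial in $n,p,m$ and in the logarithms of $2+R$, $1/\alpha$, the $\kappa_j$ and $2+\max_t\|z_t\|_2$. Under H\ref{H2}, its output satisfies $\|\hat\mu-\mu\|_2\le\alpha$ with probability at least $1-\beta$.
\end{theorem}
\begin{proof}See Section \ref{pf:alg}.\end{proof}

\section{A computational lower bound}\label{sec:lower}
In the bipartite planted clique problem one observes $B\in\{0,1\}^{n\times d}$. Under the null hypothesis its entries are independent fair bits. Under the alternative, a uniformly chosen $K\times s$ submatrix is then overwritten with ones. We use the following weak form of the bipartite planted clique conjecture; see \cite{bb} for the conjecture and the evidence for it.

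\begin{assumptionB}\label{B1}
Fix $\gamma>0$ and a sequence of sizes tending to infinity, with $n$ and $d$ polynomially bounded in each other, $K\le n^{1/2-\gamma}$ and $s\le d^{1/2-\gamma}$. No randomized polynomial-time test has error probabilities summing to at most $1/2$ for all large sizes in the sequence.
\end{assumptionB}

We state the result on a polynomial scale. Fix $\ea,\eb\ge0$ and $\ec>2$, and let $s\to\infty$ with
\begin{equation}\label{eq:scale}
\alpha=s^{-\ea},\qquad\varepsilon=s^{-\eb},\qquad p=\lceil s^{\ec}\rceil .
\end{equation}
The first two terms of (\ref{eq:rate}) together, and the third term, then have exponents
\[\ee_0=1+\ea+\max(\ea,\eb),\qquad\ee_\star=\frac{4+4\ea+2\eb}3 .\]

\begin{theorem}\label{thm:lower}
Assume B\ref{B1} and (\ref{eq:scale}), with $\ee_\star>\ee_0$. Fix $\ee<\ee_\star$. There is no polynomial-time $\varepsilon$-differentially private estimator, based on at most $s^{\ee}$ observations from $\N(\mu,I_p)$, that satisfies $\PP(\|\hat\mu-\mu\|_2\le\alpha)\ge2/3$ for all large $s$ and all $s$-sparse $\mu$ with $\|\mu\|_2\le4\alpha$.
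\end{theorem}
\begin{proof}See Section \ref{pf:lower}.\end{proof}

The proof starts from a sample whose mean has $2s$ equal non-zero entries. Changing about $s/\varepsilon$ records conceals any chosen half of these entries from efficient algorithms. An accurate and efficient estimator must then report the other half. There are exponentially many halves, and pure privacy does not allow all of them to be likely outputs on datasets this close to one another.

\begin{remark}
The proof also covers approximate privacy with slack $\delta_0\le e^{-s}$. Group privacy then adds the term $me^{\varepsilon m}\delta_0=o(1)$ to (\ref{eq:planted}) below.
\end{remark}

\section{Examples}\label{sec:ex}
\subsection{Sparse Gaussian means}
We return to the model of Section \ref{sec:intro} and take $z(x,c)=x-c$.

\begin{corollary}\label{cor:mean}
Let $X_1,\dots,X_n$ be i.i.d.\ $\N(\mu,I_p)$ with $\|\mu\|_0\le s$ and $\|\mu\|_2\le R$. Put $L=s\log(ep)+\log(T/\beta)$, and suppose that
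\begin{equation}\label{eq:n}
n\ge C_0\left[\frac L{\alpha^2}+\frac L\varepsilon\Big(\frac{\sqrt{\log(e/\alpha)}}\alpha+T\Big)+\Big(\frac{sL\sqrt{\log(ep)}}{\varepsilon\alpha^2}\Big)^{2/3}\right].
\end{equation}
For explicit choices of $n_j$ and $\kappa_j$, Algorithm \ref{alg} is $\varepsilon$-differentially private, runs in polynomial time, and satisfies $\|\hat\mu-\mu\|_2\le\alpha$ with probability at least $1-\beta$. If running time is not restricted, the last term of (\ref{eq:n}) can be dropped.
\end{corollary}
\begin{proof}See Section \ref{pf:mean}.\end{proof}

Together with Theorem \ref{thm:lower}, this identifies the optimal exponent.

\begin{corollary}\label{cor:exponent}
Assume (\ref{eq:scale}), with $R=4$ and $\beta=1/3$. Consider the infimum of the exponents $\ee$ for which, for all large $s$, some $\varepsilon$-differentially private estimator is $\alpha$-accurate with probability $1-\beta$ from $s^{\ee}$ observations, uniformly over $s$-sparse $\mu$ with $\|\mu\|_2\le R$. This infimum is $\ee_0$. Under B\ref{B1}, the infimum over polynomial-time estimators is $\max(\ee_0,\ee_\star)$. In particular, for constant $\alpha$ and $\varepsilon$ the two exponents are $1$ and $4/3$.
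\end{corollary}
\begin{proof}See Section \ref{pf:exponent}.\end{proof}

\begin{remark}
In (\ref{eq:n}), a failure probability as small as $e^{-s}$ costs only a constant factor more than a constant one. The polynomial in the running time has a large degree, and we make no claim about practical speed. We do not determine the optimal exponent when $p\le s^2$.
\end{remark}

\subsection{Sparse linear regression}
Each record is now a pair $(X_t,Y_t)$ with $X_t\sim\N(0,I_p)$ and $Y_t\,|\,X_t\sim\N(\ip\mu{X_t},1)$. Privacy protects the whole pair. We take $z((x,y),c)=(y-\ip cx)\,x$.

\begin{corollary}\label{cor:reg}
Suppose that the records are i.i.d., with $\|\mu\|_0\le s$ and $\|\mu\|_2\le R$, and that
\[n\ge\Big(C_0T\log\frac{ep}{\alpha\varepsilon}\Big)^{C_0}\left[\frac s{\varepsilon\alpha^2}+\Big(\frac{s^2}{\varepsilon\alpha^2}\Big)^{2/3}\right].\]
For explicit choices of $n_j$ and $\kappa_j$, Algorithm \ref{alg} is $\varepsilon$-differentially private, runs in polynomial time, and satisfies $\|\hat\mu-\mu\|_2\le\alpha$ with probability at least $2/3$.
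\end{corollary}
\begin{proof}See Section \ref{pf:reg}.\end{proof}

Thus about $s^{4/3}$ observations also suffice for regression when $\alpha$ and $\varepsilon$ are constant. We do not prove a matching lower bound for this model.

\appendix
\section{Proofs of the main results}\label{app:proofs}
\subsection{Some preliminary lemmas}

\begin{lemma}\label{lem:D}
The function $D(\cdot;z)$ is finite, convex and $\lambda$-Lipschitz for $\|\cdot\|_2$. If $z$ and $z'$ differ in one row, then $|D(\theta;z)-D(\theta;z')|\le1$ for all $\theta$. The value $D(\theta;z)$ can be computed to accuracy $\zeta$ in time polynomial in $n$, $p$ and the logarithm of $2+\kappa+\lambda+\|\theta\|_2+\max_t\|z_t\|_2+1/\zeta$.
\end{lemma}
\begin{proof}
The set $\K(z)$ is closed and convex, and it contains $(0,0,0)$. It is bounded, because on it $S\succeq0$ and $b_j^2\le S_{jj}\le\Phi(S)\le\kappa$. The objective in (\ref{eq:D}) is jointly convex in $(\theta,w,b,S)$ and $\lambda$-Lipschitz in $\theta$. This gives the first claim.

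Suppose that $z$ and $z'$ differ only in row $t$. If $(w,b,S)\in\K(z)$, then replacing $w_t$ by $0$ gives an element of $\K(z')$ and raises the objective by at most $1$. The second claim follows by symmetry.

Let $w_0=1/\{4(1+\max_t\|z_t\|_2^2)\}$. At the point $(w_0\mathbf 1,0,I_p/2)$ the matrix inequality in (\ref{eq:K}) has slack at least $I/4$, and $\Phi(I_p/2)=1/2\le\kappa-1/2$. Hence $\K(z)$ contains a ball around this point, of radius inverse polynomial in $n$, $p$ and $1+\max_t\|z_t\|_2$. Approximate membership in $\K(z)$ is tested by an eigenvalue computation and by the semidefinite program defining $\Phi$. The norm $\kn\cdot$ is evaluated by sorting. The last claim now follows from the ellipsoid method (\cite{gls}, Chapter 4).
\end{proof}

\begin{lemma}\label{lem:resid}
Let $(w,b,S)\in\K(z)$. Put $\tau=n^{-1}\sum_t(1-w_t)$ and $u=b-n^{-1}\sum_tw_tz_t$. For every $k$-sparse unit vector $v$,
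\[\ip uv^2\le\tau\Big(\kappa-\frac1n\sum_tw_t\ip{z_t}v^2\Big).\]
\end{lemma}
\begin{proof}
With $Q=S-n^{-1}\sum_tw_tz_tz_t'$, condition (\ref{eq:K}) says that $\left(\begin{smallmatrix}\tau&u'\\u&Q\end{smallmatrix}\right)\succeq0$. Hence $\ip uv^2\le\tau\,v'Qv$. Now use $v'Sv\le\Phi(S)\le\kappa$.
\end{proof}

As in \cite{ab}, contraction rests on a lower bound for the normalizing constant. Let $\Gamma$ denote the spike distribution $\N(0,\rho_0^{-1}I_p)$.

\begin{lemma}\label{lem:nc}
Under H\ref{H1},
\[\int e^{-\varepsilon D(\theta;z)/4}\,\Gamma(\mathrm d\theta)\ge\frac12\exp\Big(-\frac{\varepsilon m}8-400\,k\log(4p)\Big).\]
\end{lemma}
\begin{proof}
Let $F=\{u:\kn u\le r/20\}$. If $g\sim\N(0,I_p)$, then $\|g\|_\infty\le\sqrt{2\log(4p)}$ with probability at least $1/2$. On that event
\[\kn{\rho_0^{-1/2}g}\le\sqrt{2k\log(4p)/\rho_0}=r/20.\]
Thus $\Gamma(F)\ge1/2$. Since $F$ is symmetric,
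\[\Gamma(\theta_\star+F)=e^{-\rho_0\|\theta_\star\|_2^2/2}\int_F\cosh(\rho_0\ip{\theta_\star}u)\,\Gamma(\mathrm du)\ge\frac12e^{-400k\log(4p)}.\]
By H\ref{H1}(i), $(\mathbf 1,\bar z,\hat\Sigma)\in\K(z)$. By H\ref{H1}(ii), it follows that $\kn{\bar z-\theta_\star}\le r/20$. For $\theta\in\theta_\star+F$ we therefore have $D(\theta;z)\le\lambda\kn{\theta-\bar z}\le\lambda r/10=m/2$. Restricting the integral to $\theta_\star+F$ gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:post}}\label{pf:post}
Strong log-concavity follows from Lemma \ref{lem:D}. By the same lemma, changing one row multiplies both the unnormalized density and its integral by factors in $[e^{-\varepsilon/4},e^{\varepsilon/4}]$. This gives the second claim.

Assume H\ref{H1} and let $\kn{\theta-\theta_\star}>r/4$. Take any $(w,b,S)\in\K(z)$. If $\sum_t(1-w_t)>m$, the objective in (\ref{eq:D}) exceeds $m$. Otherwise H\ref{H1}(ii) gives $\kn{\theta-b}>r/4-r/20=r/5$, and the objective exceeds $\lambda r/5=m$. Hence $D(\theta;z)\ge m$. The integral of $e^{-\varepsilon D/4}$ against $\Gamma$ over all such $\theta$ is thus at most $e^{-\varepsilon m/4}$. Dividing by the bound of Lemma \ref{lem:nc} completes the proof.\qed

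\subsection{Proof of Theorem \ref{thm:alg}}\label{pf:alg}
Consider first the ideal procedure, in which STEP 1 uses exact draws. Let $P_x$ be the law of the grid point nearest to $c_T$ under this procedure, and let $\tilde P_x$ be the same law for the actual algorithm. The errors of the $T$ rounds add up, so $P_x$ and $\tilde P_x$ are within $\xi$ in total variation for every dataset $x$.

\emph{Privacy.} The joint density of the $T$ exact draws is a product of conditional densities, and a given record enters only one of them. By Theorem \ref{thm:post}, $P_x\le e^{\varepsilon/2}P_{x'}$ for neighboring $x,x'$. The same inequality holds for
\[Q_x(u)=(1-\beta/4)P_x(u)+\beta/(4|\G|),\qquad u\in\G.\]
The actual output law $\tilde Q_x$ satisfies $|\tilde Q_x(u)-Q_x(u)|\le\xi\le(\varepsilon/8)Q_x(u)$. Therefore
\[\frac{\tilde Q_x(u)}{\tilde Q_{x'}(u)}\le e^{\varepsilon/2}\,\frac{1+\varepsilon/8}{1-\varepsilon/8}\le e^\varepsilon .\]

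\emph{Running time.} In round $j$ apply Lemma \ref{lem:sampler} with $f=\varepsilon D/4$, $G=\varepsilon\lambda/4$ and $\sigma=\rho_0^{-1/2}$. Then $G\sigma\le\varepsilon m$. The quantity $\log(T/\xi)$ is polynomial in $p$, $m$ and $\log(2R/\alpha)$. Lemma \ref{lem:D} supplies the evaluations of $f$.

\emph{Accuracy.} We have $\|c_0-\mu\|_2\le r_0$. In the ideal procedure, suppose that $\|c_j-\mu\|_2\le r_j$. Block $j$ is independent of $c_j$. By H\ref{H2}, Theorem \ref{thm:post} and (\ref{eq:m}), we have $\kn{c_j+\theta-\mu}\le r_j/4$ except with conditional probability $\beta/(2T)$.

Put $y=c_j+\theta$, and let $\delta$ indicate the union of the supports of $H_s(y)$ and $\mu$, so that $\|\delta\|_0\le k$. The vector $H_s(y)$ is a best $s$-sparse approximation of $y_\delta$. Hence
\[\|H_s(y)-\mu\|_2\le\|H_s(y)-y_\delta\|_2+\|y_\delta-\mu\|_2\le2\|y_\delta-\mu\|_2\le r_j/2.\]
Projection onto a ball containing $\mu$ does not increase this distance.

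By induction, $\|c_T-\mu\|_2\le r_T\le\alpha/2$ except with probability $\beta/2$. Rounding to $\G$ adds at most $\alpha/2$ to the error. The sampling error and the uniform output each add at most $\beta/4$ to the failure probability.\qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}
Suppose that such an estimator $\hat\mu$ exists. Extra observations can be ignored, so we may assume that $\ee_0\le\ee<\ee_\star$ and $n=\lceil s^\ee\rceil$. The inequality $\ee_\star>1+2\ea$ gives $2\ea<1+2\eb$. Hence $\ee_\star/2=(2+2\ea+\eb)/3<1+\eb$, and so
\begin{equation}\label{eq:order}
\ee/2<1+\eb\le\ee .
\end{equation}
Choose $\gamma>0$ such that $(3/2+\gamma)\ee<2+2\ea+\eb$ and $\ec(1/2-\gamma)>1$. Set
\[d=p-s,\quad K=\lfloor n^{1/2-\gamma}\rfloor,\quad m=\Big\lfloor\frac s{8\varepsilon}\Big\rfloor,\quad q=\frac m{20nK},\quad h=\frac{4\alpha}{\sqrt s}.\]
In this proof $m$ has this value rather than the one in (\ref{eq:m}). For large $s$ the sizes $(n,d,K,s)$ satisfy the conditions of B\ref{B1}, and (\ref{eq:order}) gives $q\le1$ and $nq\ge1$. We build a test that contradicts B\ref{B1}.

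\medskip\noindent\emph{The test.} Let $B$ be the input matrix. Under the alternative, let $I$ be its set of planted rows and $H$ its set of planted columns.

\begin{enumerate}
\item Apply Lemma \ref{lem:gauss} to each entry of $B$, with $\nu^2=1/(14\log(nd))$. The result $W$ is within total variation distance $1/(nd)$ of a standard Gaussian matrix under the null. Under the alternative, given $I$ and $H$, it is within the same distance of a standard Gaussian matrix plus $\nu\mathbf 1_I\mathbf 1_H'$. From now on we treat these laws as exact, which changes probabilities by $o(1)$.
\item Draw $A\in\R^{n\times n}$ with entries $A_{ti}=q-\chi_{ti}$, where the $\chi_{ti}$ are independent Bernoulli$(q)$ variables. Put $\vartheta=h/(\nu qK)$. If $\vartheta\|A\|_{\rm op}>1$, stop and declare ``planted''.
\item Let $FF'=I_n-\vartheta^2AA'$. Form $\vartheta AW+FW_1$, where $W_1$ is a fresh $n\times d$ standard Gaussian matrix.
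\item Append $s$ columns with independent $\N(h,1)$ entries, and permute all $p$ columns uniformly at random. Call the result $Y$, and let $J$ be the set of positions of the appended columns.
\item Run $\hat\mu$ on the rows of $Y$. Declare ``null'' if and only if $\|\hat\mu(Y)-h\mathbf 1_J\|_2\le\alpha$.
\end{enumerate}
The test runs in polynomial time.

\medskip\noindent\emph{The test rarely stops early.} The matrix Bernstein inequality (\cite{tropp}, Theorem 6.1.1) gives
\[\E\|A\|_{\rm op}\le\sqrt{2nq\log(2n)}+\tfrac13\log(2n)\le C_0\sqrt{nq}\,\log n.\]
Therefore
\[(\vartheta\,\E\|A\|_{\rm op})^2\le C_0\frac{h^2n^2\log^2n}{\nu^2mK}=O\big(s^{(3/2+\gamma)\ee-2-2\ea-\eb}\log^3s\big)=o(1).\]
By Markov's inequality, the test stops in step 2 with probability $o(1)$.

\medskip\noindent\emph{The null.} Given $A$, the columns formed in step 3 are independent, with covariance $\vartheta^2AA'+FF'=I_n$. Given $J$, the rows of $Y$ are therefore i.i.d.\ $\N(h\mathbf 1_J,I_p)$. Their mean is $s$-sparse with norm $4\alpha$. So the test declares ``null'' with probability at least $2/3-o(1)$.

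\medskip\noindent\emph{The alternative.} We now write $H$ for the positions of the planted columns after the permutation. The pair $(J,H)$ is a uniform pair of disjoint $s$-subsets, independent of $(A,I)$. Given $(A,I,J,H)$, the rows of $Y$ are independent Gaussian vectors with identity covariance. Row $t$ has mean
\[h\mathbf 1_J+\vartheta\nu\Big(qK-\sum_{i\in I}\chi_{ti}\Big)\mathbf 1_H .\]
Let $U=J\cup H$ and $M=\{t:\sum_{i\in I}\chi_{ti}>0\}$. Every row outside $M$ has mean exactly $h\mathbf 1_U$. Since $\E|M|\le nqK=m/20$, we have $\PP(|M|>m)\le1/20$.

Let $X$ be obtained from $Y$ by replacing the rows in $M$ with fresh $\N(h\mathbf 1_U,I_p)$ vectors. If the test has stopped early, draw all rows of $X$ afresh. Given $(A,I,J,H)$, the rows of $X$ are i.i.d.\ $\N(h\mathbf 1_U,I_p)$. Consequently, given $U$ and $X$, the set $J$ is a uniform $s$-subset of the $2s$-set $U$.

Fix $U$ and a vector $y$, and suppose that some $s$-subset $J_0\subset U$ has $\|y-h\mathbf 1_{J_0}\|_2\le\alpha$. Any $J$ with the same property satisfies $h^2|J\triangle J_0|\le4\alpha^2$, that is, $|J\setminus J_0|\le s/8$. For uniform $J$, the variable $|J\setminus J_0|$ is hypergeometric with mean $s/2$. By Hoeffding's inequality it is at most $s/8$ with probability at most $e^{-9s/32}$. Hence
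\[\PP\big(\|\hat\mu(X)-h\mathbf 1_J\|_2\le\alpha\big)\le e^{-s/4}.\]

When $|M|\le m$, the datasets $X$ and $Y$ differ in at most $m$ records. Applying the privacy inequality $m$ times, conditionally on $(X,Y,J)$, gives
\begin{equation}\label{eq:planted}
\PP(\text{the test declares ``null''})\le\frac1{20}+e^{\varepsilon m}e^{-s/4}+o(1)\le\frac1{20}+e^{-s/8}+o(1).
\end{equation}
The two error probabilities sum to at most $1/3+1/20+o(1)$, which is below $1/2$ for large $s$. This contradicts B\ref{B1}.\qed

\subsection{Proof of Corollary \ref{cor:mean}}\label{pf:mean}
By Theorem \ref{thm:alg} it suffices to verify H\ref{H2}. Fix a round and drop its index, so that $n$ now denotes the block size. Put $\bar r=\min(r,1)$ and $\eta=m/n$, and note that $m\le C_0L/\varepsilon$. For a large absolute constant $C_2$, let $n$ be the smallest integer such that
\begin{equation}\label{eq:block}
n\ge C_2\left[\frac L{\bar r^2}+\frac{m\sqrt{\log(e/\bar r)}}{\bar r}+\Big(\frac{mk\sqrt{\log(ep)}}{r^2}\Big)^{2/3}\right].
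\end{equation}
The radii are geometric and exceed $\alpha/2$. The block sizes therefore sum to at most the right side of (\ref{eq:n}).

We have $z_t=\theta_\star+g_t$, where $\|\theta_\star\|_2\le r$ and the $g_t$ are i.i.d.\ $\N(0,I_p)$. Let $\mathbf G$ be the matrix with rows $g_t'$, and let $\bar g$ be their mean. Define
\begin{gather*}
x=\sqrt{2k\log p+2\log(16T/\beta)},\qquad\omega=\frac{\sqrt k+x}{\sqrt n},\qquad\chi=C_1k\sqrt{\frac{\log(ep)}n},\\
\psi=\frac1n\Big(\sqrt m+\sqrt k+\sqrt{x^2+2m\log(e/\eta)}\Big)^2\le C_0\big(\eta\log(e/\eta)+\omega^2\big),
\end{gather*}
where $C_1$ is the absolute constant in (d) below. We choose $\kappa=(\sqrt{1+\chi}+2r)^2$. Given any $c_\star\in(0,1)$, taking $C_2$ large enough in (\ref{eq:block}) ensures that
\begin{equation}\label{eq:small}
\omega\le c_\star\bar r,\qquad\eta\sqrt{\log(e/\eta)}\le c_\star\bar r,\qquad\eta\chi\le c_\star r^2 .
\end{equation}

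\medskip\noindent\emph{Four events.} Each of the following fails with probability at most $\beta/(16T)$. In (b) and (c), $v$ ranges over all $k$-sparse unit vectors.
\begin{enumerate}
\item[(a)] $\kn{\bar g}\le\omega$.
\item[(b)] $n^{-1}\sum_t\ip{g_t}v^2\ge(1-\omega)^2$.
\item[(c)] $n^{-1}\sum_t(1-w_t)\ip{g_t}v^2\le\psi$ for all $w\in[0,1]^n$ with $\sum_t(1-w_t)\le m$.
\item[(d)] $\Phi(\mathbf G'\mathbf G/n)^{1/2}\le\sqrt{1+\chi}+\omega$.
\end{enumerate}
For (a)--(c) we use the following bounds (\cite{ds}, Theorem II.13). The largest singular value of an $N\times k$ standard Gaussian matrix exceeds $\sqrt N+\sqrt k+y$ with probability at most $e^{-y^2/2}$. When $N\ge k$, the smallest falls below $\sqrt N-\sqrt k-y$ with at most the same probability. Likewise, the norm of a standard Gaussian vector in $\R^k$ exceeds $\sqrt k+y$ with probability at most $e^{-y^2/2}$.

Events (a) and (b) follow by a union bound over at most $p^k$ supports. In (c) the left side is largest when $1-w$ is the indicator of an $m$-subset, so we also take a union over at most $(e/\eta)^m$ sets of rows.

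For (d), observe that
\[\Phi(\mathbf G'\mathbf G/n)^{1/2}=n^{-1/2}\max_{V\in\V}\|\mathbf GV^{1/2}\|_{\rm F}\]
is a seminorm in $\mathbf G$, and is $n^{-1/2}$-Lipschitz for the Frobenius norm. By Bernstein's inequality and $n\ge\log(ep)$, its square has expectation at most
\[1+k\,\E\|\mathbf G'\mathbf G/n-I_p\|_\infty\le1+\chi\]
for a suitable absolute $C_1$. Gaussian concentration now gives (d).

\medskip\noindent\emph{Verification of H\ref{H1}.} Assume (a)--(d). The triangle inequality for the seminorm gives
\[\Phi(\hat\Sigma)^{1/2}\le\sqrt{1+\chi}+\omega+\|\theta_\star\|_2\le\sqrt\kappa,\]
which is H\ref{H1}(i).

Let $(w,b,S)\in\K(z)$ with $\sum_t(1-w_t)\le m$. Take $\tau\le\eta$ and $u$ as in Lemma \ref{lem:resid}, and let $v$ be a $k$-sparse unit vector. Put $y_v=n^{-1}\sum_tw_t\ip{g_t}v$. By (a), (c) and the Cauchy--Schwarz inequality,
\[|y_v|\le\omega+\sqrt{\eta\psi}.\]
By (\ref{eq:small}) this is at most $C_0c_\star\bar r$, hence at most $1$ for small $c_\star$. Expanding the square and using (b) and (c),
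\[\frac1n\sum_tw_t\ip{z_t}v^2\ge(1-\omega)^2-\psi-2r|y_v|\ge1-4r-\psi .\]
Also $\kappa\le1+3\chi+4r+6r^2$. Lemma \ref{lem:resid} therefore gives
\[\ip uv^2\le\eta\,(3\chi+8r+6r^2+\psi)\le C_0c_\star r^2 ,\]
where the last step uses (\ref{eq:small}). Finally,
\[\ip{b-\theta_\star}v=y_v+\ip uv-\tau\ip{\theta_\star}v\le C_0\sqrt{c_\star}\,r.\]
For small enough $c_\star$ this is at most $r/20$, which is H\ref{H1}(ii).

\medskip\noindent\emph{Unrestricted running time.} Replace $\Phi(S)$ by the maximum of $v'Sv$ over $k$-sparse unit vectors. This affects only the running time in Theorems \ref{thm:post} and \ref{thm:alg}. Event (d) now holds with $\chi=0$, by the bound on the largest singular value. The last term of (\ref{eq:block}) is then not needed.\qed

\subsection{Proof of Corollary \ref{cor:exponent}}\label{pf:exponent}
Corollary \ref{cor:mean} gives both upper bounds. Theorem \ref{thm:lower} gives the polynomial-time lower bound when $\ee_\star>\ee_0$. It remains to recall the standard argument that no private estimator beats $\ee_0$.

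The ball of radius $4\alpha$ in $\R^s\times\{0\}$ contains at least $2^s$ points at pairwise distance more than $2\alpha$. Fano's inequality on this set gives $n\ge s/(C_0\alpha^2)$ for large $s$.

For each such point $\mu$, the laws $\N(\mu,I_p)$ and $\N(0,I_p)$ are within $2\alpha$ in total variation. Samples from the two laws can thus be coupled to differ in at most $12\alpha n$ records with probability at least $5/6$. By privacy, under $\N(0,I_p)$ the estimator falls within $\alpha$ of $\mu$ with probability at least $e^{-12\varepsilon\alpha n}/2$. These $2^s$ events are disjoint, so $12\varepsilon\alpha n\ge(s-1)\log2$.\qed

\subsection{Proof of Corollary \ref{cor:reg}}\label{pf:reg}
We verify H\ref{H2} with $\beta=1/3$. Fix a round with block size $n$, and put $l=\log(enp)$, $\eta=m/n$ and $\bar r=\min(r,1)$. Here $z_t=e_tX_t$, where $e_t=Y_t-\ip c{X_t}$ is centered Gaussian with variance $1+\|\theta_\star\|_2^2$. We have
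\[\E z_t=\theta_\star,\qquad\E z_tz_t'=(1+\|\theta_\star\|_2^2)I_p+2\theta_\star\theta_\star'\preceq(1+3r^2)I_p.\]
The Cauchy--Schwarz inequality and Gaussian maximal bounds give $\E\max_{t,j}z_{tj}^4\le C_0(1+r^2)^2l^4$.

For i.i.d.\ vectors $\zeta_t\in\R^N$, symmetrization yields
\[\E\Big\|\frac1n\sum_t\zeta_t-\E\zeta_1\Big\|_\infty\le2\sqrt{\frac{2\log(2N)}n}\,\Big(\E\max_{t,j}\zeta_{tj}^2\Big)^{1/2}.\]
Apply this to $z_t$ and to $z_tz_t'$, and use Markov's inequality. With probability at least $1-1/(12T)$,
\[\kn{\bar z-\theta_\star}\le C_0T\sqrt{\frac{k(1+r^2)l^3}n},\qquad\Phi(\hat\Sigma)\le(1+3r^2)\Big(1+\frac{C_0Tk\,l^{5/2}}{\sqrt n}\Big).\]
Take $\kappa$ equal to the last bound, so that H\ref{H1}(i) holds.

Let $(w,b,S)\in\K(z)$ with $\sum_t(1-w_t)\le m$. Then $b-\bar z=u-n^{-1}\sum_t(1-w_t)z_t$. Each of the two terms has $\kn\cdot$-norm at most $\sqrt{\eta\kappa}$. For the first this is Lemma \ref{lem:resid}. For the second it follows from the Cauchy--Schwarz inequality and $\Phi(\hat\Sigma)\le\kappa$.

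Since $(1+r^2)/r^2\le2/\bar r^2$, H\ref{H1}(ii) holds as soon as
\[n\ge C_0\left[\frac{T^2kl^3+m}{\bar r^2}+\Big(\frac{Tmk\,l^{5/2}}{\bar r^2}\Big)^{2/3}\right].\]
Summing over the $T$ rounds, with $\bar r>\alpha/2$, gives the stated sample size.\qed

\section{Some technical results}
The first lemma implements the proximal sampler of \cite{lst}. Results of this kind are known (see \cite{gll}). We give a proof because we need a worst-case running time and inexact evaluations.

\begin{lemma}\label{lem:sampler}
Let $f:\R^p\to\R$ be convex and $G$-Lipschitz. Let $\pi\propto e^{-f}\,\N(0,\sigma^2I_p)$ and $\xi\in(0,1/2)$. One can sample within total variation distance $\xi$ of $\pi$ using at most $N=\mathrm{poly}(p,G\sigma,\log(1/\xi))$ operations and evaluations of $f$. The evaluations are needed only to accuracy $\xi/N$, at points of norm at most $N(\sigma+1/G)$.
\end{lemma}
\begin{proof}
Let $H=C_0\{p+\log((2+G\sigma)/\xi)\}$ with $C_0$ large, and let $h=1/(G^2H)$. Start from $\theta_0\sim\N(0,\sigma^2I_p)$. Given $\theta_i$, draw $y\sim\N(\theta_i,hI_p)$, and then draw $\theta_{i+1}$ from
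\[\pi_y\propto e^{-f}\,\N(\tilde y,\tilde hI_p),\qquad\tilde h=(h^{-1}+\sigma^{-2})^{-1},\quad\tilde y=\tilde hy/h .\]
The measure $\pi$ is $\sigma^{-2}$-strongly log-concave, so it satisfies a logarithmic Sobolev inequality with that constant. By \cite{ccsw}, each step therefore multiplies the Kullback--Leibler divergence from $\pi$ by at most $(1+h/\sigma^2)^{-2}$. By Gaussian concentration, the initial divergence is
\[\E f(\theta_0)+\log\E e^{-f(\theta_0)}\le G^2\sigma^2/2.\]
By Pinsker's inequality, $N_1=O\{(1+G^2\sigma^2H)\log((2+G\sigma)/\xi)\}$ steps give total variation error at most $\xi/2$.

To draw from $\pi_y$, propose $\theta=\tilde y+\tilde h^{1/2}g$ with $g\sim\N(0,I_p)$. Put $U=G\|\theta-\tilde y\|_2$, so that $U\le\|g\|_2/\sqrt H$. Accept with probability $\mathbf 1\{U\le1\}\exp(f(\tilde y)-f(\theta)-1)$. An accepted point has the law $\pi_y$ conditioned on $U\le1$. Moreover,
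\[\E\big[e^U\mathbf 1\{U>1\}\big]\le e^{1-H/4}\,\E e^{\|g\|_2^2/4}=e^{1-H/4}2^{p/2}=:\zeta\le\tfrac12 .\]
Hence $\pi_y(U>1)\le2e\zeta$, and each proposal is accepted with probability at least $e^{-2}/2$.

Abort and return $0$ if $\lceil H\rceil$ successive proposals are rejected, or if any standard Gaussian vector used has squared norm above $H$. The conditioning and the aborts contribute an error $O\{N_1(H\zeta+e^{-H/15})\}$, which is at most $\xi/4$ for large $C_0$. In a run that does not abort, all query points have norm at most $\sigma\sqrt H+2N_1/G$.

Finally, an evaluation error $\xi/N$ changes each acceptance probability by $O(\xi/N)$. Taking $N$ to be a large multiple of $pN_1H$ makes the resulting error at most $\xi/4$.
\end{proof}

The second lemma is a simple form of the map from bits to Gaussian variables introduced by \cite{mw}.

\begin{lemma}\label{lem:gauss}
For $0<\nu\le1/2$ there is an efficient randomized map that sends the bit $1$ to $\N(\nu,1)$, and sends a fair bit to a law within total variation distance $e^{-1/(7\nu^2)}$ of $\N(0,1)$.
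\end{lemma}
\begin{proof}
Let $\varphi$ and $\varphi_\nu$ be the densities of $\N(0,1)$ and $\N(\nu,1)$. With $g\sim\N(0,1)$,
\[\tau:=\int(\varphi_\nu-2\varphi)_+\le\PP(\nu g+\nu^2/2>\log2)\le e^{-1/(7\nu^2)}.\]
On input $1$, sample from $\varphi_\nu$. On input $0$, sample from $(2\varphi-\varphi_\nu)_+/(1+\tau)$ by rejection from $\varphi$. Each trial succeeds with probability at least $1/2$.

Since $\varphi=\frac12\varphi_\nu+\frac12(2\varphi-\varphi_\nu)$, the output density for a fair bit is at $L^1$ distance $\tau$ from $\varphi$. This is a total variation distance of $\tau/2$. Stopping the rejection loop after $O(\nu^{-2})$ trials adds at most $e^{-1/(7\nu^2)}/2$.
\end{proof}

\end{document}
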